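\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Nm}{\operatorname{Nm}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Exact rank 8 with $j$-invariant 1728]{Infinitely many elliptic curves over $\Q(i)$\\ of exact rank 8 with $j$-invariant 1728}
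\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that infinitely many elliptic curves genuinely defined over $\Q(i)$ have $j$-invariant $1728$ and rank exactly $8$. The same holds for every even rank at most $8$ over every number field containing $i$, and for ranks $10$ and $12$ over two explicit fields of degree $8$. Over number fields not containing $i$ we obtain every rank at most $3$, and over $\Q$ also rank $4$. The curves of rank $8$ are fibers of an elliptic surface of geometric genus $2$ whose twelve singular fibers lie over an orbit of the tetrahedral group. The upper bounds come from a $2$-isogeny descent in which auxiliary primes force the Selmer group into a binary code attached to the family. The remaining bad primes are controlled by a theorem of Kai or, for rank $4$ over $\Q$, by a theorem of Achenjang and Woo.
\end{abstract}
\maketitle

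\section{Introduction}

The rational points of an elliptic curve over a number field $K$ form a finitely generated abelian group. There is no $K$ for which we know exactly which integers occur infinitely often as the rank of this group. Lower bounds in a family can be proved by writing down points, but a matching upper bound requires control of the bad primes of infinitely many members.

Such control has recently become available in small rank. Over an arbitrary number field, rank $0$ is due to Mazur and Rubin \cite{MR}, rank $1$ to Koymans and Pagano \cite{KP25} and to Zywina \cite{Zyw25}, and ranks $2$, $3$ and $4$ to Zywina \cite{Zyw26}, whose families are nonisotrivial. Achenjang and Woo \cite{AW} obtained rank $2$ in certain quadratic twist families over $\Q$. For curves over $\Q(i)$ with $j$-invariant $1728$, Savoie obtained rank $2$ in \cite{Sav25} and ranks $4$ and $6$ in \cite{Sav26}. We know of no earlier result that prescribes a rank greater than $6$ for infinitely many curves over $\Q(i)$, whatever their $j$-invariants.

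The curves over $K$ with $j$-invariant $1728$ are
\[
E_b:\quad y^2=x^3+bx,\qquad b\in K^\times/(K^\times)^4 .
\]
If $i\in K$, then $E_b(K)$ is a $\Z[i]$-module and its rank is even. Extending the terminology of \cite{Sav26}, we say that a curve is \emph{genuinely defined over $K$} if it is not the base change of an elliptic curve over a proper subfield of $K$.

\begin{thm}\label{thm-main}
Let $K$ be a number field containing $i$, and let $r\in\{0,2,4,6,8\}$. There are infinitely many pairwise nonisomorphic elliptic curves $E$, genuinely defined over $K$, such that
\begin{equation}\label{eq-conclusion}
j(E)=1728,\qquad E(K)\cong\Z^r\oplus\Z/2\Z,\qquad \Sh(E/K)[2^\infty]=0 .
\end{equation}
For $K=\Q(i)$ and $r=8$, they may be taken of the form $y^2=x^3+b_8(t)x$ with $t\in\Q(i)$, where
\[
b_8(T)=15^2\cdot481\,(4T^4-17T^2+4)(9T^4+82T^2+9)(25T^4+14T^2+25).
\]
\end{thm}

The next two even ranks are reached over $\Q(i,\sqrt[4]{-3})$ and $\Q(i,\sqrt[4]{2})$, respectively.

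\begin{thm}\label{thm-higher}
There are infinitely many pairwise nonisomorphic elliptic curves genuinely defined over the number field $K$ and satisfying \eqref{eq-conclusion} in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $r=10$, and $K$ contains $i$ and $\sqrt[4]{-3}$ but not $\sqrt2$;
\item $r=12$, and $K$ contains $i$ and $\sqrt[4]{2}$ and is unramified at $3$.
\end{enumerate}
\end{thm}

Savoie points out in \cite{Sav26} that exact ranks $2$ and $3$ were not known for infinitely many curves over $\Q$ with $j$-invariant $1728$. Our method settles this as well.

\begin{thm}\label{thm-noi}
Let $K$ be a number field not containing $i$, and let $r\in\{0,1,2,3\}$. There are infinitely many pairwise nonisomorphic elliptic curves genuinely defined over $K$ and satisfying \eqref{eq-conclusion}. The same holds for $r=4$ if $K=\Q$ or $\sqrt{-3}\in K$.
\end{thm}

Larger lower bounds have long been known. Mestre \cite{Mes} and Kihara \cite{Kih} found families over $\Q$ with $j$-invariant $1728$ and ranks at least $4$ and $6$, hence at least $8$ and $12$ over $\Q(i)$. To apply Kai's theorem on prime values of linear forms \cite{Kai}, however, we need a family whose sections \emph{and} singular fibers are all defined over the ground field. We have not found such a family of rank greater than $8$ over $\Q(i)$, and we leave open whether rank exactly $10$ occurs infinitely often there. We also leave open the case $r=4$ of Theorem~\ref{thm-noi} for general $K$.

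The families of \cite{Sav26} are a rational surface and a K3 surface, with four and eight singular fibers. Our rank-$8$ surface has twelve, lying over
\[
\pm2,\qquad \pm\tfrac12,\qquad \pm3i,\qquad \pm\tfrac i3,\qquad \tfrac{\pm3\pm4i}{5}.
\]
These points form one orbit of the tetrahedral group generated by $T\mapsto-T$ and $T\mapsto(T+i)/(T-i)$. A single square identity and its cyclic permutations give two $\Z[i]$-independent sections that are even in $T$, and the symmetry $T\mapsto1/T$ doubles their number. The orbit moves in a one-parameter family, which lets us adapt the surface to any $K$ containing $i$. If we instead fix $T$ and vary the orbit, we obtain the family used for rank $4$ over $\Q$.

For the upper bound, Savoie computes all the residue symbols at one well-chosen specialization. We replace that computation by a general criterion, Theorem~\ref{thm-criterion}. To a family we attach a binary code that contains the supports of the Kummer classes of all sections, and we show that local conditions can always be chosen so that the Selmer group of the specialization embeds in this code. In each example the code is then bounded by looking at a few primes where singular fibers collide.

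The code is a version of the group in ``Condition (D)'' of Swinnerton-Dyer's method for pencils of genus one curves, and the use of auxiliary primes to shrink Selmer groups also comes from that method \cite{CSS,BS,CT}; compare \cite{MR}. Harpaz, Skorobogatov and Wittenberg \cite{HSW} introduced linear patterns of primes as a substitute for Schinzel's hypothesis in the study of fibrations. Their combination with descent to prescribe ranks is due to Koymans--Pagano \cite{KP24,KP25} and Zywina \cite{Zyw25,Zyw26}. Zywina's general criterion \cite[Theorem~4.1]{Zyw26} requires multiplicative fibers, so it does not apply here.

Section~\ref{sec-descent} develops the descent and proves the criterion. Sections~\ref{sec-8} and~\ref{sec-low} prove Theorem~\ref{thm-main}. Sections~\ref{sec-high} and~\ref{sec-noi} prove Theorems~\ref{thm-higher} and~\ref{thm-noi}.

\section{Descent and prime specializations}\label{sec-descent}

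\subsection{The 2-isogeny descent}

Let $F$ be a field of characteristic $0$ and let $b\in F^\times$. The curves $E_b$ and $E_{-4b}$ are $2$-isogenous. The associated Kummer homomorphism
\[
\delta:E_b(F)\longrightarrow F^\times/(F^\times)^2
\]
sends $P_0=(0,0)$ to $[b]$, and $(x,y)$ to $[x]$ if $x\ne0$; see \cite[X.4]{Sil}. If $F$ is finitely generated over $\Q$, then $E_b(F)$ is finitely generated and
\begin{equation}\label{eq-rank}
\rk E_b(F)=\dim\delta(E_b(F))+\dim\delta(E_{-4b}(F))-2
\end{equation}
\cite[Lemma~3.1]{Zyw26}. All dimensions are over $\F_2$. If $i\in F$, then $-4=(1+i)^4$, and \eqref{eq-rank} reads $\rk_{\Z[i]}E_b(F)=\dim\delta(E_b(F))-1$. If $i\notin F$, then $\rk E_b(F)=\rk_{\Z[i]}E_b(F(i))$, because $E_b$ is its own quadratic twist by $-1$.

\begin{lem}\label{lem-local}
Suppose that $F$ is complete for a discrete valuation $v$ of residue characteristic different from $2$.
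\begin{enumerate}[label=(\roman*)]
\item If $v(b)=1$, then $\delta(E_b(F))=\{1,[b]\}$, and $P_0$ is the only nonzero torsion point whose order is invertible in the residue field.
\item If $v(b)=0$ and $P\in E_b(F)$ reduces to $\overline P$, then $\delta(P)$ is represented by a unit whose residue represents $\delta(\overline P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P=(x,y)$ with $x\neq0$. The equation $y^2=x(x^2+b)$ gives $[x]=1$ if $v(x^2)<v(b)$, and $[x]=[b]$ if $v(x^2)>v(b)$. This proves the statements about $\delta$. In case (i) the reduction has type $\mathrm{III}$, so the torsion in question embeds in a component group of order $2$.
\end{proof}

Now let $K$ be a number field. For a place $v$ and $b\in K_v^\times$, put $L_v(b)=\delta(E_b(K_v))$. We write the Hilbert symbol additively, as $\langle\ ,\ \rangle_v\in\F_2$. By Tate's local duality, $L_v(b)$ and $L_v(-4b)$ are orthogonal complements of each other. In particular, $L_v(b)$ is the group of unit classes if $v$ is odd and $v(b)=0$. If $v$ is real and $b>0$, then $L_v(b)$ is trivial. For $b\in K^\times$, let
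\[
\Sel(b)=\{d\in K^\times/(K^\times)^2: d\in L_v(b)\text{ for all }v\}.
\]
Thus $\Sel(b)$ and $\Sel(-4b)$ are the Selmer groups of the two dual isogenies. If they equal $\delta(E_b(K))$ and $\delta(E_{-4b}(K))$, then both isogenies are injective on Tate--Shafarevich groups, and so $\Sh(E_b/K)[2^\infty]=0$.

Let $S$ be a finite set of places, containing those above $2$ and $\infty$, such that the ring $\OO_S$ of $S$-integers is a principal ideal domain. Put $I_S=\OO_S^\times/(\OO_S^\times)^2$. We use the following form of Cassels' formula.

\begin{lem}\label{lem-duality}
Given $b_v\in K_v^\times$ for $v\in S$, let $U$ and $U'$ be the subgroups of $I_S$ defined by the conditions $d\in L_v(b_v)$ and $d\in L_v(-4b_v)$, respectively, for all $v\in S$. Then
\[
\dim U-\dim U'=\sum_{v\in S}\bigl(\dim L_v(b_v)-1\bigr).
\]
\end{lem}

\begin{proof}
By class field theory, $I_S$ embeds in $\bigoplus_{v\in S}K_v^\times/(K_v^\times)^2$ as a subspace of dimension $\#S$ that is its own orthogonal complement; see \cite[Section~1.1]{CSS}. With $L=\bigoplus L_v(b_v)$ we have $U=I_S\cap L$, $U'=I_S\cap L^\perp$ and $U^\perp=I_S+L^\perp$. Comparing dimensions gives $\dim U-\dim U'=\dim L-\#S$.
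\end{proof}

\subsection{The code of a binary form}

Call a binary form $B\in K[X,Y]$ \emph{admissible} if it is squarefree, has degree divisible by $4$, and has a linear factor over $K$. We write $E_B$ for the curve $E_{B(T,1)}$ over $K(T)$. By Lemma~\ref{lem-local}(i), its torsion subgroup is $\{O,P_0\}$.

Write $B=cF_1\cdots F_m$ with $c\in K^\times$, the $F_j$ irreducible, and $F_1$ linear. Let $K_j$ be the field generated by a root of $F_j$ in $\mathbb P^1$, and let $\rho_j\in K_j^2$ represent that root. For $x\in\F_2^m$, put $F^x=\prod_{x_k=1}F_k$ and
\[
r_j(x)=\begin{cases}F^x(\rho_j)&\text{if }x_j=0,\\ (B/F^x)(\rho_j)&\text{if }x_j=1.\end{cases}
\]
Modulo squares in $K_j^\times$, we have
\begin{equation}\label{eq-residue}
r_j(x)=c^{x_j}\prod_{k\ne j}F_k(\rho_j)^{x_j+x_k}.
\end{equation}
The \emph{code} of $B$ is the subspace
\[
\CC(B)=\CC_K(B)=\{x\in\F_2^m:\deg F^x\text{ is even and }r_j(x)/r_1(x)\in(K_j^\times)^2\text{ for all }j\}.
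\]
It does not depend on the coordinates or on the scaling of the $F_j$ and $\rho_j$. When convenient, we may therefore assume that $B$ is \emph{normalized}: each $F_j$ is monic in $X$, and $\rho_j=(\theta_j,1)$ with $\theta_j$ an algebraic integer.

\begin{lem}\label{lem-support}
Let $B$ be normalized. Every element of $\delta(E_B(K(T)))$ has the form $[r_1(x)F^x(T,1)]$ with $x\in\CC(B)$.
\end{lem}

\begin{proof}
The curve has good reduction away from the $F_j$, including at $T=\infty$. By Lemma~\ref{lem-local}(ii), a Kummer class has the form $[dF^x(T,1)]$ with $d\in K^\times$ and $\deg F^x$ even. Lemma~\ref{lem-local}(i) at the place $F_j$ says that $d\,r_j(x)$ is a square in $K_j$.
\end{proof}

Suppose that $B=c\ell_1\cdots\ell_m$ splits into linear factors, and let $v$ be a finite place. Scale the $\ell_j$ to be primitive at $v$, so that $v(c)$ is the valuation of the content of $B$, and put $D_{jk}=\det(\ell_j,\ell_k)$. A \emph{cluster} at $v$ is a maximal set of roots with the same reduction. We say that $v$ is \emph{simple} if $v(D_{jk})\le1$ for all $j\ne k$.

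\begin{lem}\label{lem-cluster}
Let $v$ be simple and let $x\in\CC(B)$. Then $\sum_{k\in\Gamma}x_k$ has the same value for all clusters $\Gamma$ with $\#\Gamma\equiv v(c)\pmod 2$. If $v(c)$ is even and some cluster is a single root, this value is $0$.
\end{lem}

\begin{proof}
Take each $\rho_j$ primitive at $v$, so that $v(\ell_k(\rho_j))=v(D_{jk})$. For $j\in\Gamma$, equation \eqref{eq-residue} gives
\[
v(r_j(x))\equiv\bigl(v(c)+\#\Gamma\bigr)x_j+\sum_{k\in\Gamma}x_k\pmod2 .
\]
The left side is independent of $j$, and both claims follow.
\end{proof}

\subsection{Simultaneous prime values}

We say that an admissible form $B$ \emph{has enough prime values} if the following holds for every sufficiently large finite set of places $S$. Given nonempty open sets $\Omega_v\subset K_v^2$ for the finite places $v\in S$, there is a $z\in\OO_S^2$, lying in every $\Omega_v$, such that $B(z)$ is totally positive and $F_1(z),\dots,F_m(z)$ generate distinct nonzero prime ideals of $\OO_S$. This property is also independent of coordinates and scalings.

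\begin{prop}\label{prop-kai}
An admissible form that splits into linear factors over $K$ has enough prime values.
\end{prop}

\begin{proof}
Let $B$ be normalized. Kai's theorem \cite[Proposition~13.2]{Kai}, as recalled in \cite[Section~2]{Zyw26}, gives $z=(z_1,z_2)\in\OO_S^2$ in every $\Omega_v$ such that the elements $z_1-\theta_jz_2$ generate distinct prime ideals and $z_1/z_2$ lies in a prescribed nonempty open subset of each archimedean completion. At a real place we prescribe $B(z_1/z_2,1)>0$, which is possible because $B$ has a simple rational root.
\end{proof}

\subsection{The choice of local conditions}

The next proposition uses no information about the residue symbols between the primes $F_j(z)$.

\begin{prop}\label{prop-selmer}
Let $B$ be a normalized admissible form with enough prime values, and let $S_0$ be a finite set of places. There are a finite set $S\supset S_0$ and a $z\in\OO_S^2$ such that the $F_j(z)$ generate distinct primes of $\OO_S$, and $b=B(z)$ satisfies
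\[
\dim\Sel(b)\le\dim\CC(B),\qquad \dim\Sel(-4b)\le\dim\CC(-4B).
\]
Moreover, $E_b$ is genuinely defined over $K$ and $E_b(K)_{\mathrm{tors}}\cong\Z/2\Z$.
\end{prop}

\begin{proof}
Enlarge $S_0$ so that it contains the places above $2$ and $\infty$, the ring $\OO_{S_0}$ is principal, $c$ and the discriminant of $B$ are $S_0$-units, and the prime value property holds for all $S\supset S_0$. Then every $r_j(x)$ is an $S_0$-unit, and $K_j/K$ is unramified outside $S_0$.

We build $S$ in stages, choosing $z_v\in K_v^2$ with $b_v:=B(z_v)\ne0$ for each finite $v\in S$. At archimedean places we put $b_v=1$. At every stage, $U$ and $U'$ are the groups of Lemma~\ref{lem-duality}, and $\lambda:I_S\to\F_2^m$ is the linear map given by
\[
\lambda_j(d)=\sum_{v\in S\text{ finite}}\langle d,F_j(z_v)\rangle_v .
\]
If $d\in I_S$ is a square at a newly added place, then neither $\lambda(d)$ nor the membership of $d$ in $U$ or $U'$ changes. Since $B$ has a simple rational root, it takes all small values in $K_v$, so $b_v$ can be placed in any class modulo fourth powers.

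\smallskip\noindent\emph{Step 1: initial choices.}
Choose the $z_v$ arbitrarily for finite $v\in S_0$. Take two rational primes that split completely in $K$ and lie under no place of $S_0$. For each of them, add all the places above it, with $v(b_v)=1$ at one of these places and $v(b_v)=0$ at the others.

Next we arrange that
\begin{equation}\label{eq-balance}
\sum_{v\in S}\bigl(\dim L_v(b_v)-1\bigr)=\dim\CC(B)-\dim\CC(-4B).
\end{equation}
If $i\in K$, both sides vanish, the left side by Lemma~\ref{lem-duality} because $U=U'$. Otherwise, let $v\notin S$ be inert in $K(i)$, with uniformizer $\varpi$. The $2$-torsion points show that $L_v(-\varpi^2)$ contains $-1$ and $\varpi$. It therefore has dimension $2$, and its complement $L_v(4\varpi^2)$ has dimension $0$. Adding such places changes the left side of \eqref{eq-balance} by $+1$ or $-1$ at will.

Every place added later will have $v(b_v)=1$, so \eqref{eq-balance} will persist by Lemma~\ref{lem-local}(i).

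\smallskip\noindent\emph{Step 2: elements that detect the code.}
We claim that, after enlarging $S$, there are subgroups $W'\subset U'$ and $W\subset U$ of totally positive classes on which $\lambda$ induces isomorphisms
\begin{equation}\label{eq-W}
W'\xrightarrow{\ \sim\ }\CC(B)^\perp,\qquad W\xrightarrow{\ \sim\ }\CC(-4B)^\perp .
\end{equation}
Here complements are taken for the dot product on $\F_2^m$.

We construct elements $h$ one at a time, each generating a product of two new prime ideals. Let $x^*\notin\CC(B)$. If $\deg F^{x^*}$ is even, choose $j$ such that $r_j(x^*)/r_1(x^*)$ is not a square in $K_j$. If the degree is odd, take $j=1$. Choose a prime $\mathfrak Q$ of $K_j$, of degree one over a prime $\q\notin S$ of $K$, at which all previously constructed elements $h$ are squares. In the even case, require also that $r_j(x^*)/r_1(x^*)$ be a nonsquare at $\mathfrak Q$. Chebotarev's theorem allows this, since that ratio is an $S_0$-unit, whereas any nonempty product of earlier elements $h$ has odd valuation at some prime of $K_j$ outside $S_0$.

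By the existence of primes in ray classes, there is a prime $\q'\notin S\cup\{\q\}$ such that $\q\q'=(h)$ with $h$ a square at every place of $S$. In particular, $h$ is totally positive. Hilbert reciprocity shows that each $S$-unit has the same quadratic character at $\q$ and at $\q'$. Thus the earlier elements are squares at $\q'$ too.

Identify $K_\q$ with $(K_j)_{\mathfrak Q}$. By Hensel's lemma, there are $\tau\equiv\theta_j\pmod\q$ in $K_\q$ and $\tau'\equiv\theta_1\pmod{\q'}$ in $K_{\q'}$ with $B(\tau,1)=-h$ and $B(\tau',1)=-h$. Let $\eta$ be a nonsquare unit at $\q'$. Add $\q$ and $\q'$ to $S$, with
\[
z_\q=(\tau,1),\qquad z_{\q'}=(\eta\tau',\eta).
\]
At both places $[-4b_v]=[h]$, so $h\in U'$. For any $x\in\F_2^m$ we have, modulo squares,
\[
F^x(z_\q)=(-h)^{x_j}r_j(x),\qquad F^x(z_{\q'})=\eta^{\deg F^x}(-h)^{x_1}r_1(x).
\]
Now $\langle h,-h\rangle_v=0$, and $r_1(x)$ has the same character at $\q$ and $\q'$. Hence
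\[
x\cdot\lambda(h)=\langle h,\,r_j(x)/r_1(x)\rangle_\q+\deg F^x .
\]
This vanishes for $x\in\CC(B)$ and equals $1$ for $x=x^*$.

Doing this for every $x^*\notin\CC(B)$ produces elements of $U'$ whose images span $\CC(B)^\perp$. A subset mapping to a basis generates the required $W'$. Continuing the construction with $-4B$ in place of $B$ gives $W$.

\smallskip\noindent\emph{Step 3: removing the constant classes.}
Let $Z=U\cap\ker\lambda$. Since $W\cap Z$ is trivial, $\dim U\ge m-\dim\CC(-4B)+\dim Z$. By Lemma~\ref{lem-duality}, \eqref{eq-balance} and \eqref{eq-W},
\begin{equation}\label{eq-room}
\dim U'\ge\dim W'+\dim Z .
\end{equation}
Suppose that $Z$ contains some $d\ne1$. Then $d\notin W'$, since $\lambda$ is injective on $W'$, and \eqref{eq-room} provides an $h\in U'\setminus W'$. Some character of $I_S/W'$ is nontrivial on both $d$ and $h$. By Chebotarev's theorem, there is therefore a prime $\q\notin S$ at which $d$ and $h$ are nonsquares and all elements of $W'$ are squares. Add $\q$ to $S$, with $v_\q(b_\q)=1$.

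Let $d'$ belong to the new group $Z$. It is orthogonal to $h$ at every place other than $\q$, so reciprocity forces $v_\q(d')$ to be even. The local condition at $\q$ then says that $d'$ is a square there. Thus $d'$ belongs to the old group $Z$, and $d'\ne d$. So $\dim Z$ has dropped by at least one. Meanwhile $\dim U'$ has dropped by at most one, and $W'$ still has the property in \eqref{eq-W}. Hence \eqref{eq-room} persists, and we may repeat this step until $Z$ is trivial.

\smallskip\noindent\emph{Step 4: the specialization.}
Choose $z\in\OO_S^2$ such that $b=B(z)$ is totally positive, the elements $\pi_j=F_j(z)$ generate distinct primes of $\OO_S$, and $F_j(z)/F_j(z_v)$ is a fourth power in $K_v$ for all $j$ and all finite $v\in S$. Then $L_v(b)=L_v(b_v)$ for all $v\in S$. By reciprocity, a totally positive $d\in I_S$ is a square modulo $\pi_j$ if and only if $\lambda_j(d)=0$.

An element of $\Sel(b)$ can be written uniquely as $\xi=d\prod\pi_j^{x_j}$ with $d\in I_S$ and $x\in\F_2^m$. For $h\in W'$, the symbol $\langle\xi,h\rangle_v$ vanishes except possibly at the $\pi_j$, and reciprocity gives $x\cdot\lambda(h)=0$. Therefore $x\in\CC(B)$. If $x=0$, then $d\in U$, so $d$ is totally positive. It is also a square modulo each $\pi_j$, by Lemma~\ref{lem-local}(i). Thus $d\in Z$, and $d=1$. We have shown that $\xi\mapsto x$ embeds $\Sel(b)$ in $\CC(B)$.

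Apply Lemma~\ref{lem-duality} to $b$, with the primes $\pi_j$ added to $S$. By \eqref{eq-balance},
\[
\dim\Sel(b)-\dim\Sel(-4b)=\dim\CC(B)-\dim\CC(-4B),
\]
which gives the second inequality.

By Step~1, $b$ has valuation $1$ at two places with different odd residue characteristics, so Lemma~\ref{lem-local}(i) determines the torsion. Let $\p$ be one of these places, and let $K_0$ be a proper subfield of $K$. There is a prime $\p'\ne\p$ above $\p\cap K_0$, and $v_\p$ and $v_{\p'}$ agree on $K_0$. Since $v_\p(b)=1$ and $v_{\p'}(b)=0$, we have $b\notin K_0^\times(K^\times)^4$. Hence $E_b$ is not a base change from $K_0$.
\end{proof}

\subsection{A criterion for exact rank}

\begin{thm}\label{thm-criterion}
Let $B$ be an admissible form over $K$ with enough prime values. If $i\notin K$, assume that $i\notin K_j$ for all $j$. Let $K'\supset K(i)$ be a number field over which $B$ splits, and suppose that
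\begin{equation}\label{eq-criterion}
\rk_{\Z[i]}E_B(K(i)(T))\ge n,\qquad \dim\CC_{K'}(B)\le n+1 .
\end{equation}
Put $r=2n$ if $i\in K$, and $r=n$ otherwise. Then the curves $E_{B(t,1)}$ with $t\in K$ include infinitely many pairwise nonisomorphic curves that are genuinely defined over $K$ and satisfy \eqref{eq-conclusion}.
\end{thm}

\begin{proof}
We may assume that $B$ is normalized. Both $\CC_K(B)$ and $\CC_K(-4B)$ embed in $\CC_{K'}(B)$, by assigning the coordinate $x_j$ to every root of $F_j$. If $x$ lies in both, then $(-1)^{x_1+x_j}$ is a square in $K_j$ for all $j$, by \eqref{eq-residue}. When $i\notin K$, their intersection therefore has dimension at most $1$. In either case,
\[
\dim\CC_K(B)+\dim\CC_K(-4B)\le r+2 .
\]
On the other hand, $E_B(K(T))$ has rank at least $r$. By \eqref{eq-rank} and Lemma~\ref{lem-support}, equality holds above, and every $x\in\CC_K(B)$ comes from a section of $E_B$. The same is true for $-4B$.

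Take $z$ and $b$ from Proposition~\ref{prop-selmer}. By Lemma~\ref{lem-local}(ii), the specialized sections have Kummer classes $[r_1(x)F^x(z)]$ for $x\in\CC_K(B)$. These classes are distinct, because the $r_1(x)$ are $S$-units and the $F_j(z)$ are distinct primes. So $\delta(E_b(K))=\Sel(b)$, and this group has dimension $\dim\CC_K(B)$. The same argument applies to $-4b$. Thus $E_b(K)$ has rank $r$, and $\Sh(E_b/K)[2^\infty]=0$.

Finally, $E_b$ has bad reduction at the prime $F_1(z)$, which lies outside the arbitrary finite set $S_0$. We therefore obtain infinitely many isomorphism classes.
\end{proof}

\subsection{Square-split points}

If $b=ef\neq0$ and $e+f=R^2$, then $(e,eR)$ lies on $E_b$ and has Kummer class $[e]$. Following \cite{Sav26}, we call this a \emph{square-split factorization}. Several squares in one pencil give independent points, even though their Kummer classes coincide.

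\begin{lem}\label{lem-pencil}
Let $F$ be a field containing $\Q(i)$, and let $u,w\in F[T]$ with $uw$ nonconstant and squarefree. Suppose that
\[
u+\mu_j^4w=y_j^2\qquad(1\le j\le n),
\]
where $y_j\in F[T]$, $\mu_j\in F^\times$, and the $\mu_j^4$ are distinct. Then the points $(u/\mu_j^2,\,uy_j/\mu_j^3)$ of $E_{uw}(F(T))$ are $\Z[i]$-independent.
\end{lem}

\begin{proof}
Put $\phi=u/w$. Dividing the coordinates by $y_1^2$ and $y_1^3$ identifies $E_{uw}$ with the curve with coefficient $\phi/(\phi+\mu_1^4)^2$, which is defined over $F(\phi)$. The $j$th point then has its $x$-coordinate in $F(\phi)$ and its $y$-coordinate in $(y_j/y_1)F(\phi)$. The functions $(y_j/y_1)^2=(\phi+\mu_j^4)/(\phi+\mu_1^4)$ lie in distinct squareclasses of $F(\phi)$. So the points are eigenvectors for distinct characters of the Galois group of $F(\phi,y_2/y_1,\dots,y_n/y_1)$ over $F(\phi)$. They are nontorsion by Lemma~\ref{lem-local}(i), and hence independent.
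\end{proof}

\section{Rank 8}\label{sec-8}

Let $a_1+a_2+a_3=0$, with indices read modulo $3$. Set
\[
N=a_1^2+a_1a_2+a_2^2=a_j^2-a_{j+1}a_{j+2},\qquad
G_j=a_j(T^4+1)-2(a_{j+1}-a_{j+2})T^2,
\]
and
\begin{equation}\label{eq-family}
B=4N\,a_1a_2a_3\,G_1G_2G_3 .
\end{equation}
We regard $B$ as a binary form of degree $12$, and we assume that $a_1a_2a_3N\ne0$.

Choose square roots $\alpha_j$ of the $a_j$, and put $s_j=(\alpha_{j+1}+i\alpha_{j+2})/\alpha_j$. Then
\begin{equation}\label{eq-roots}
s_j-s_j^{-1}=2\alpha_{j+1}/\alpha_j,\qquad s_j+s_j^{-1}=2i\alpha_{j+2}/\alpha_j .
\end{equation}
It follows that $G_j$ has the four distinct roots $\pm s_j^{\pm1}$. We also have
\begin{equation}\label{eq-resultant}
a_jG_{j+1}-a_{j+1}G_j=4NT^2,
\end{equation}
so $B$ is squarefree.

\begin{lem}\label{lem-identity}
For each $j$, we have the square-split identity
\[
a_{j+1}a_{j+2}G_{j+1}G_{j+2}+4Na_jG_j
=\bigl(a_{j+1}a_{j+2}(T^4-1)-2a_j(a_{j+1}-a_{j+2})T^2+2a_j^2\bigr)^2 .
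\]
\end{lem}

\begin{proof}
Write $a=a_j$, $p=a_{j+1}a_{j+2}$, $q=a(a_{j+1}-a_{j+2})$ and $V=T^2$. Then $N=a^2-p$ and $q^2=a^4-4a^2p$, while
\[
G_{j+1}G_{j+2}=p(V^2-1)^2-4qV(V^2+1)-8a^2V^2,\qquad aG_j=a^2(V^2+1)-2qV .
\]
Both sides of the identity expand to
\[
p^2(V^2-1)^2-4pqV^3+(4a^4-12a^2p)V^2+(4p-8a^2)qV+4a^4-4a^2p.\qedhere
\]
\end{proof}

Let $P_j$ be the resulting point of $E_B$, with $x$-coordinate $a_{j+1}a_{j+2}G_{j+1}G_{j+2}$.

\begin{lem}\label{lem-rank8}
Let $F$ be a finitely generated extension of $\Q(i)$ containing the $a_j$. Then
\[
\rk_{\Z[i]}E_B(F(T))=2\rk_{\Z[i]}E_B(F(T^2))\ge4 .
\]
\end{lem}

\begin{proof}
The points $P_0,P_1,P_2$ are defined over $F(T^2)$. Up to constants, their Kummer classes are $G_1G_2G_3$, $G_2G_3$ and $G_3G_1$, which are independent. So $\rk_{\Z[i]}E_B(F(T^2))\ge2$.

Since $T^{12}B(1/T)=B(T)$, the map
\[
(x(T),y(T))\longmapsto\bigl(T^6x(1/T),\,T^9y(1/T)\bigr)
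\]
is a $\Z[i]$-linear automorphism of $E_B(F(T))$. It anticommutes with the involution induced by $T\mapsto-T$, because the exponent $9$ is odd. The two eigenspaces of that involution therefore have equal rank.
\end{proof}

\begin{lem}\label{lem-code8}
Let $K$ be a number field containing $i$. Suppose that the $a_j$ are pairwise coprime integers that are squares in $K$, and that $K$ has odd places $v_1,v_2$ with $v_1(a_1)=v_2(a_2)=2$. Then $B$ splits over $K$, and $\dim\CC_K(B)\le5$.
\end{lem}

\begin{proof}
The roots $\pm s_j^{\pm1}$ lie in $K$. Fix $k\in\{1,2\}$ and put $v=v_k$. Then $v(\alpha_k)=1$, while $N$ and the other two $\alpha_j$ are units. Each $G_j$ is primitive at $v$, so the content of $B$ has valuation $2$. By \eqref{eq-resultant}, a common root of two of the $G_j$ modulo $v$ would be $0$ or $\infty$. This is impossible, since only one $a_j$ vanishes modulo $v$.

By \eqref{eq-roots}, we have $v(s_j)=\pm1$ if $k=j$. Otherwise $s_j$ is a unit, one of $s_j\pm s_j^{-1}$ has valuation $1$, and the other is a unit. Thus $v$ is simple, and the roots of $G_j$ form two clusters, of the shape
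\[
\{t,-t\}\ \text{ if }k=j,\qquad \{t,1/t\}\ \text{ if }k=j+1,\qquad \{t,-1/t\}\ \text{ if }k=j+2 .
\]
For $x\in\CC_K(B)$, Lemma~\ref{lem-cluster} shows that $x$ has the same sum $\kappa_k$ on all six clusters.

For each $j$, the two involutions given by $k=1$ and $k=2$ generate the group $t\mapsto\pm t^{\pm1}$, which is transitive on the roots of $G_j$. Hence $x$ is determined by $\kappa_1$, $\kappa_2$, and its coordinates at $s_1,s_2,s_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} for $r=8$]
Choose distinct primes $p_1,p_2\equiv1\pmod4$ that are unramified in $K$. Choose an even integer $s\neq0$ such that $p_1$ divides $s^2-1$ exactly once and $p_2$ divides $s^2+1$ exactly once. The triple
\[
(a_1,a_2,a_3)=\bigl((s^2-1)^2,\,-(s^2+1)^2,\,4s^2\bigr)
\]
satisfies the hypotheses of Lemma~\ref{lem-code8}. By that lemma, Lemma~\ref{lem-rank8} and Proposition~\ref{prop-kai}, Theorem~\ref{thm-criterion} applies with $K'=K$ and $n=4$.

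For $K=\Q(i)$ we may instead use $(a_1,a_2,a_3)=(9,-25,16)$, with the places $3$ and $2+i$. Then $N=481$ and $B=4^4\,b_8(T)$.
\end{proof}

\section{Ranks up to 6}\label{sec-low}

\begin{prop}\label{prop-low}
Let $K$ be any number field and let $0\le n\le3$. There is an admissible form $B$, split over $\Q$, that satisfies \eqref{eq-criterion} with $K'=K(i)$.
\end{prop}

\begin{proof}
Let $p,p_1,p_2,p_3$ be distinct primes greater than $5$, congruent to $1$ modulo $4$, and unramified in $K'$. Recall that every vector of $\CC_{K'}(B)$ has even weight.

For $n=0$, take $B=pXY(X^2-Y^2)$. At a place above $p$ the content has valuation $1$ and all clusters are single roots. By Lemma~\ref{lem-cluster}, the code contains only constant vectors.

For $n\ge1$ we take $B=uw$, and the bound on the rank comes from Lemma~\ref{lem-pencil}. For $n=1$, let
\[
u=T^2-4p^2,\qquad w=(p^2+1)^2-T^2,\qquad u+w=(p^2-1)^2 .
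\]
Above $p$, the roots $\pm2p$ form a cluster and the other two roots are isolated. Lemma~\ref{lem-cluster} gives one condition in addition to even weight, so the code has dimension at most $2$.

For $n=2$, let
\[
u=15(16T^2-1),\qquad w=15(1-T^2),\qquad u+w=(15T)^2,\qquad u+2^4w=15^2 .
\]
There are four roots, so the code has dimension at most $3$.

For $n=3$, let $\mu_1,\mu_2,\mu_3$ be nonzero integers with distinct fourth powers, and put $m_j=\mu_j^2$ and $c_j=\mu_j^4$. For $\{j,k,l\}=\{1,2,3\}$, define
\[
\beta_0=-(m_1m_2+m_1m_3+m_2m_3),\qquad \beta_j=m_jm_k+m_jm_l-m_km_l,
\]
\begin{equation}\label{eq-duplication}
u=\prod_{\nu=0}^3(T-\beta_\nu),\qquad w=-4\prod_{\nu=1}^3(T-c_\nu),\qquad y_j=(T-c_j)^2-(c_j-c_k)(c_j-c_l).
\end{equation}
In terms of the elementary symmetric functions $e_\nu$ of the $c_j$, we have $u=T^4-2e_2T^2+8e_3T+e_2^2-4e_1e_3$. Hence $u+c_jw=y_j^2$; this is the duplication formula on $y^2=\prod(T-c_\nu)$. We view $B=uw$ as a form of degree $8$ with a root at $\infty$. The differences of its finite roots are
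\begin{align*}
c_j-c_k&=(m_j-m_k)(m_j+m_k),& c_j-\beta_0&=(m_j+m_k)(m_j+m_l),\\
c_j-\beta_j&=(m_j-m_k)(m_j-m_l),& c_j-\beta_k&=(m_j-m_k)(m_j+m_l),\\
\beta_j-\beta_k&=2m_l(m_j-m_k),& \beta_j-\beta_0&=2m_j(m_k+m_l).
\end{align*}
Let $\iota^2\equiv-1\pmod{p_2^2}$, and choose $(\mu_1,\mu_2,\mu_3)$ congruent to
\[
(1+p_1,1,2)\bmod p_1^2,\qquad(\iota+p_2,1,2)\bmod p_2^2,\qquad(1+p_3,2,1)\bmod p_3^2 .
\]
Then $p_1,p_2,p_3$ divide $m_1-m_2$, $m_1+m_2$, $m_1-m_3$, respectively, exactly once, and they divide none of the other factors in the list. Places above these primes are simple. Each has just one cluster with more than one root, namely
\[
\{c_1,c_2,\beta_1,\beta_2\},\qquad\{c_1,c_2,\beta_0,\beta_3\},\qquad\{c_1,c_3,\beta_1,\beta_3\},
\]
respectively. By Lemma~\ref{lem-cluster}, every codeword has sum $0$ on these three sets. Together with even weight, these are four independent conditions. So the code has dimension at most $4$.
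\end{proof}

Proposition~\ref{prop-kai} and Theorem~\ref{thm-criterion} now complete the proof of Theorem~\ref{thm-main}. They also prove Theorem~\ref{thm-noi} for $r\le3$.

\section{Ranks 10 and 12}\label{sec-high}

We specialize the families \eqref{eq-duplication} and \eqref{eq-family} to members with more symmetry. From now on, $\omega$ is a primitive cube root of unity.

\begin{proof}[Proof of Theorem~\ref{thm-higher}(i)]
Let $\vartheta\in K$ satisfy $\vartheta^4=-3$. In \eqref{eq-duplication}, take $\mu_j=c_j=\omega^{j-1}$. Then
\[
u=T(T^3+8),\qquad w=-4(T^3-1),\qquad y_j=T^2-2c_jT-2c_j^2,
\]
and $B=-4XY(X^3+8Y^3)(X^3-Y^3)$ splits over $K$. Lemma~\ref{lem-pencil} gives three independent points. The identity
\[
y_k^2y_l^2=(u+c_kw)(u+c_lw)=y_j^4-3c_j\,uw
\]
gives the further points
\[
Q_j=\Bigl(\frac{y_j^2}{\vartheta^2\mu_j^2},\ \frac{y_1y_2y_3}{\vartheta^3}\Bigr).
\]
In the notation of the proof of Lemma~\ref{lem-pencil}, the $Q_j$ belong to the character attached to $y_2y_3/y_1^2$, which differs from the three characters used there.

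Since $B(\omega T,1)=\omega B(T,1)$, the map $(x(T),y(T))\mapsto(\omega x(\omega T),y(\omega T))$ is a $\Z[i]$-linear automorphism of order $3$. It sends $Q_1$ to $Q_3$. If these two points were dependent, the automorphism would act on their $\Q(i)$-span by a cube root of unity in $\Q(i)$, that is, trivially. Then $Q_3-Q_1$ would be torsion. But this point is nonzero and has trivial Kummer class, so it is neither $O$ nor $P_0$. Thus $\rk_{\Z[i]}E_B(K(T))\ge5$.

For the even-weight vector $x$ with $F^x=XY$, the values $r_j(x)$ at the roots $(0,1)$ and $(1,1)$ are $32$ and $1$. As $\sqrt2\notin K$, this vector is not in $\CC_K(B)$. Hence $\dim\CC_K(B)\le6$, and Proposition~\ref{prop-kai} and Theorem~\ref{thm-criterion} apply with $n=5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-higher}(ii)]
In \eqref{eq-family}, take $(a_1,a_2,a_3)=(1,1,-2)$. Then $G_1=T^4-6T^2+1$, $G_2=T^4+6T^2+1$, and $B=uw$ with
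\[
u=G_1G_2=T^8-34T^4+1,\qquad w=48(T^4+1).
\]
We have
\[
u+w=(T^4+7)^2,\qquad u+\tfrac12w=(T^4-5)^2 .
\]
Since $2$ is a fourth power in $K$, Lemma~\ref{lem-pencil} gives two independent points. Both are fixed by $\sigma:T\mapsto iT$. On the other hand, $\sigma$ interchanges $G_1$ and $G_2$, so $\sigma P_1-P_1$ has Kummer class $[G_1G_2]$ and is not torsion. Thus $P_1$ is independent of the two points. All three are defined over $K(T^2)$, and Lemma~\ref{lem-rank8} gives $\rk_{\Z[i]}E_B(K(T))\ge6$.

Put $\zeta=(1+i)/\sqrt2$ and $\varepsilon=1+\sqrt2$. The roots of $B$ are $i^k\zeta$, $i^k\varepsilon$ and $i^k\varepsilon^{-1}$ for $k\in\Z/4\Z$. Write $x_k,x'_k,x''_k$ for the corresponding coordinates of a codeword. At a place above $3$ the content has valuation $1$, and each $G_j$ reduces to the separable polynomial $T^4+1$. So there are four clusters of size $3$, and the place is simple by \eqref{eq-resultant}.

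There are places above $3$ with $\sqrt2\equiv i$ and places with $\sqrt2\equiv-i$. At the former, $\varepsilon\equiv i\zeta$ and $\varepsilon^{-1}\equiv-\zeta$. At the latter, $\varepsilon\equiv-\zeta$ and $\varepsilon^{-1}\equiv i\zeta$. By Lemma~\ref{lem-cluster}, there are $\kappa,\kappa'\in\F_2$ such that
\[
x_k+x'_{k-1}+x''_{k+2}=\kappa,\qquad x_k+x'_{k+2}+x''_{k-1}=\kappa'\qquad\text{for all }k .
\]
Adding these equations shows that $x'_k+x''_k$ changes by $\kappa+\kappa'$ when $k$ increases by $3$. The codeword is therefore determined by $x'_0,\dots,x'_3$, $x''_0$, $\kappa$ and $\kappa'$. Hence $\dim\CC_K(B)\le7$, and Proposition~\ref{prop-kai} and Theorem~\ref{thm-criterion} apply with $n=6$.
\end{proof}

\section{Rank 4 over fields not containing \texorpdfstring{$i$}{i}}\label{sec-noi}

We now exchange the roles of the variables in \eqref{eq-family}. Fix an integer $T=t\ge2$ and put $(a_1,a_2,a_3)=(X,Y,-X-Y)$. Then $N=X^2+XY+Y^2$, and
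\[
G_j=-Aa_{j+1}-A'a_{j+2},\qquad\text{where } A=(t^2+1)^2,\quad A'=(t^2-1)^2 .
\]
Thus \eqref{eq-family} becomes a form $B_t\in\Z[X,Y]$ of degree $8$, with six linear factors and the quadratic factor $N$. Put
\[
\Delta=A^2-AA'+A'^2=t^8+14t^4+1 .
\]
Up to sign, the determinant of $G_j$ and $a_k$ is $A$, $A'$ or $A-A'$, and the determinant of two distinct $G_j$ is $\Delta$. Up to units, the determinants of $G_j$ with the two linear factors of $N$ over $\Q(\omega)$ are the two factors $A+\omega^{\pm1}A'$ of $\Delta$, in an order independent of $j$. In particular, $B_t$ is admissible.

\begin{lem}\label{lem-rank4}
We have $\rk_{\Z[i]}E_{B_t}(\Q(i)(X))\ge4$. If $K'$ is a number field containing $\Q(i,\omega)$, and some prime $p>3$ unramified in $K'$ divides $\Delta$ exactly once, then $\dim\CC_{K'}(B_t)\le5$.
\end{lem}

\begin{proof}
Set $Y=1$, and first keep $T$ as a variable. By Lemma~\ref{lem-rank8} with $F=\Q(i)(X)$, the Kummer image over $\Q(i)(X,T)$ has dimension at least $5$. By Lemma~\ref{lem-local}(ii), each of its elements is a constant times a product of some of the irreducible polynomials $a_1,a_3,N,G_1,G_2,G_3$. Lemma~\ref{lem-local}(i) at $X=0$ shows that the product determines the constant. At $T=t$ these six polynomials remain nonconstant, squarefree and pairwise coprime. So, by Lemma~\ref{lem-local}(ii), the specialized sections still have a Kummer image of dimension at least $5$. This proves the first claim.

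The prime $p$ divides none of $A$, $A'$, $A-A'$, since otherwise it would divide both $t^2+1$ and $t^2-1$. So $-A'/A$ is a primitive cube root of unity modulo $p$, and $p$ splits in $\Q(\omega)$. Every place of $K'$ above $p$ is simple. Its only cluster with more than one root consists of the roots of $G_1,G_2,G_3$ and one root of $N$, and both roots of $N$ occur as the place varies. Lemma~\ref{lem-cluster} and even weight give three independent conditions on $\F_2^8$.
\end{proof}

Over $\Q$ the factor $N$ is irreducible, and we need the following result of Achenjang and Woo \cite[Theorem~A]{AW}. Let $\ell_1,\dots,\ell_k\in\Z[x,y]$ have degree one and pairwise independent linear parts. Let $Q=\Nm(T_1(x)+T_2(y)\omega)$, where $T_1,T_2$ are integer polynomials of degree one, and let $\mathcal E_H$ be the ellipse $Q\le H$. If $\ell_1\cdots\ell_kQ$ has no fixed prime divisor, then
\begin{equation}\label{eq-AW}
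\sum_{\substack{(x,y)\in\Z^2\cap\mathcal E_H\\ Q(x,y)\text{ prime}}}\ \prod_{j=1}^k\Lambda(|\ell_j(x,y)|)\sim\mathfrak S\,\frac{\operatorname{area}(\mathcal E_H)}{\log H}\qquad(H\to\infty).
\end{equation}
Here $\mathfrak S=\prod_p(1-g(p))(1-1/p)^{-k-1}>0$, where $g(p)$ is the proportion of $\F_p^2$ on which $\ell_1\cdots\ell_kQ$ vanishes. This statement does not prescribe signs, so we obtain the positivity of $B_t$ from an upper bound sieve.

\begin{prop}\label{prop-AW}
For all sufficiently large $t$, the form $B_t$ has enough prime values over $\Q$.
\end{prop}

\begin{proof}
Let $S$ contain the primes up to $7$ and those dividing the discriminant of $B_t$. For each prime $p\in S$, choose $z_p\in\Omega_p$ with $B_t(z_p)\ne0$. Identify $(X,Y)$ with $X-Y\omega$, so that $N$ is the norm. Since $\Z[\omega]$ is principal, there is an $S$-unit $\gamma\in\Q(\omega)$ such that $z_p/\gamma$ is a unit of $\Z_p\otimes\Z[\omega]$ for every $p\in S$. Let $M$ be a high power of the product of the primes in $S$. For suitable integers $x_0,y_0$, the point
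\[
z=\gamma\cdot\bigl((x_0+Mx)+(y_0+My)\omega\bigr)
\]
lies in every $\Omega_p$ for all $x,y\in\Z$, and each factor of $B_t$ has the same $p$-adic valuation at $z$ as at $z_p$.

After removing $S$-units, the seven factors become integer polynomials $\ell_1,\dots,\ell_6,Q$ as in \eqref{eq-AW}, with values prime to $S$. No prime $p\notin S$ is a fixed divisor, because $B_t$ has at most $8$ roots in $\mathbb P^1(\F_p)$. The points at which some $|\ell_j|$ is a proper prime power, or at which two of the seven values agree up to sign, number $O(H^{3/4})$. By \eqref{eq-AW}, at least
\[
(1+o(1))\,\mathfrak S\operatorname{area}(\mathcal E_H)/(\log H)^7
\]
points of $\mathcal E_H$ give seven distinct primes.

If $B_t(z)<0$, then $a_jG_j<0$ for some $j$, so $(t^4+1)|a_j|<2t^2|a_{j+1}-a_{j+2}|$. These inequalities define finitely many sectors. They occupy a proportion $O(t^{-2})$ of any ellipse $N\le\text{constant}$, and hence of $\mathcal E_H$, with an absolute implied constant. Apply Selberg's upper bound sieve \cite[Chapter~5]{HR} to the lattice points in these sectors, sifting by the primes below $H^{1/20}$. The sieve has density function $g$ and dimension $7$, and its remainder for a squarefree modulus $d\le H^{1/10}$ is $O(d^2H^{1/2})$. It shows that at most
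\[
(Ct^{-2}+o(1))\,\mathfrak S\operatorname{area}(\mathcal E_H)/(\log H)^7
\]
points in the sectors give seven primes. The constant $C$ is absolute; only the $o(1)$ depends on the polynomials. If $t^2>C$, some point therefore gives seven distinct primes and has $B_t(z)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-noi} for $r=4$]
Let $K'=K(i,\omega)$. The polynomial $T^8+14T^4+1$ is separable, so it has a simple root modulo some prime $p>3$ unramified in $K'$. Hence there are arbitrarily large $t$ for which $p$ divides $\Delta$ exactly once. For such $t$, Lemma~\ref{lem-rank4} gives \eqref{eq-criterion} with $n=4$.

The form $B_t$ has enough prime values, by Proposition~\ref{prop-kai} if $\omega\in K$, and by Proposition~\ref{prop-AW} if $K=\Q$ and $t$ is large. Each field $K_j$ is $K$ or $\Q(\omega)$, so none contains $i$. Theorem~\ref{thm-criterion} completes the proof.
\end{proof}

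\end{document}
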